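\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Zc}{Z_{\circ}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title{\textbf{Near-optimal matrix vector multiplication\\ for quasiseparable displacement structure}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L,R\in\F^{N\times N}$ be $t$-quasiseparable and let $LA-AR$ have rank $r$. De Sa, Gu, Puttagunta, R\'e and Rudra showed that $Ab$ can be computed in $\tO(rt^\omega N)$ operations when $L$ and $R$ share no eigenvalue. Such a matrix $A$ has only $O((t+r)N)$ parameters. We close this gap up to logarithmic factors over every field, and we remove the condition on the eigenvalues.
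\begin{enumerate}
\item If $L$ and $R$ share no eigenvalue, then products with $A$, $A^T$ and their inverses take $O((t+r)\cM(N)\log N)$ operations, where $\cM$ is the cost of polynomial multiplication. The pre-processing is deterministic and takes $\tO((t+r)^{\omega-1}N)$ operations. The best previous bound for inversion was $\tO((t+r)^2t^\omega N)$, with randomization.
\item For arbitrary eigenvalues, $A$ has a linear circuit of size $\tO((t+r)N+k)$, where $k$ is the dimension of the kernel of $X\mapsto LX-XR$. Each of the terms $tN$, $rN$ and $k$ is necessary.
\end{enumerate}
For the second result we prove that every $t$-quasiseparable matrix is brought to its primary rational canonical form by a change of basis that has circuits of size $\tO(tN)$ in both directions.
\end{abstract}

\section{Introduction}\label{sec:intro}

The cost of multiplying a fixed matrix $A\in\F^{N\times N}$ by a vector is measured by $\sigma(A)$, the size of the smallest linear circuit for $b\mapsto Ab$. A class of matrices with $D$ free parameters contains a member that needs about $D$ operations. So the natural target for a structured class is the following.
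\begin{quote}
\emph{Compute $Ab$ and $A^{-1}b$ with a number of operations that is near-linear in the number of parameters of $A$.}
\end{quote}
We reach this target for a class that combines displacement structure with rank structure. The \emph{displacement rank} of $A$ with respect to $(L,R)$ is the rank of $LA-AR$~\cite{KKM}. A matrix is \emph{$t$-quasiseparable} if all its submatrices strictly above or strictly below the diagonal have rank at most $t$~\cite{EG}. Band matrices, their inverses and direct sums of companion matrices are examples. We study the matrices $A$ with
\begin{equation}\label{eq:main}
LA-AR=GH^T,\qquad L,R\ \text{$t$-quasiseparable},\qquad G,H\in\F^{N\times r}.
\end{equation}
Throughout, $\F$ is any field, $N\ge2$ and $1\le t,r\le N$. We write $\cM(N)$ for the cost of multiplying polynomials of degree $N$ and $\omega>2$ for a feasible exponent of matrix multiplication. The notation $\tO$ hides powers of $\log N$.

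\paragraph{Displacement rank.}
Equation~\eqref{eq:main} determines $A$ exactly when $L$ and $R$ share no eigenvalue in $\overline\F$. For operators in Jordan form~\cite{OS} or in block companion form~\cite{BJMS}, a product with $A$ then costs $\tO(rN)$. The class~\eqref{eq:main} was introduced by De Sa, Gu, Puttagunta, R\'e and Rudra~\cite{DGPRR}. Their Theorem~1.2 computes $Ab$ in
\[
O\big(rt^\omega\cM(N)\log^2N+rt^2\cM(N)\log^3N\big)
\]
operations. For triangular $t$-band operators their Theorem~1.1 gives $O(rt^2\cM(N)\log N)$ after pre-processing. We know of no later improvement in the dependence on $t$. Our first result improves both bounds.

\begin{thm}\label{thm:main}
Suppose that $L$ and $R$ in~\eqref{eq:main} share no eigenvalue, and let $m=\min(t+r,N)$. There is a deterministic algorithm that uses $\tO(m^{\omega-1}N)$ operations, decides whether $A$ is invertible, and builds linear circuits for $A$ and $A^T$, and for $A^{-1}$ and $A^{-T}$ if they exist. The circuits have size
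\begin{equation}\label{eq:cost}
O\big(m^2\cM(N/m)\log(2N/m)\big)\subseteq O\big((t+r)\cM(N)\log N\big).
\end{equation}
If an element of multiplicative order at least $2N$ is given, as in characteristic zero, they have size
\begin{equation}\label{eq:cost2}
O\big((mN+\cM(N))\log(2N/m)\big).
\end{equation}
The algorithm also returns displacement generators of $A^{-1}$.
\end{thm}

If inverses are not needed, the pre-processing can be lowered to $\tO(t^{\omega-2}(t+r)N)$ (Corollary~\ref{cor:groups}). Table~\ref{tab} compares the bounds. For bounded $t$, our inversion cost $\tO(r^{\omega-1}N)$ answers a question in~\cite[Section~7.2]{DGPRR}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Operators & $Ab$ or $A^{-1}b$ & pre-processing for $A$ & pre-processing for $A^{-1}$\\
\hline
Block companion~\cite{BJMS} & $rN$ & -- & $r^{\omega-1}N$ (randomized)\\
Triangular band~\cite{DGPRR} & $rt^2N$ & $t^\omega N$ & $(t^\omega+r^2t^2)N$\\
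Quasiseparable~\cite{DGPRR} & $rt^\omega N$ & -- & $(t+r)^2t^\omega N$ (randomized)\\
\textbf{Quasiseparable (here)} & $(t+r)N$ & $t^{\omega-2}(t+r)N$ & $(t+r)^{\omega-1}N$\\
\hline
\end{tabular}
\caption{Operation counts up to logarithmic factors, when no eigenvalue is shared.}\label{tab}
\end{table}

\paragraph{Shared eigenvalues.}
Some restriction is needed when eigenvalues are shared, since every $A$ satisfies~\eqref{eq:main} with $L=R=I$ and $G=0$. De Sa et al.\ hypothesized that the general case costs an extra factor that reflects the information needed to specify $A$~\cite[Section~6]{DGPRR}. That information consists of
\[
k=\dim\{X: LX=XR\}
\]
field elements. We show that, for circuit size, the extra cost is only additive.

\begin{thm}\label{thm:singular}
Every solution $A$ of~\eqref{eq:main} satisfies $\sigma(A)=\tO((t+r)N+k)$. The same bound holds for $A^T$, and for $A^{-1}$ and $A^{-T}$ if they exist.
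\end{thm}

The main ingredient is a fast change of basis. Call a matrix \emph{primary} if it is a direct sum of companion matrices of powers of irreducible polynomials.

\begin{thm}\label{thm:canon}
For every $t$-quasiseparable $L\in\F^{N\times N}$ there is an invertible $P$ such that $P^{-1}LP$ is primary and $\sigma(P),\sigma(P^{-1})=O(t\cM(N)\log^3N)$.
\end{thm}

The closest earlier exact result that we know is in~\cite[Appendix~F.1]{DGPRR}. It gives a Jordan basis of cost $\tO(t^2N)$ for triangular $t$-band matrices whose minimal polynomial has degree $N$.

\paragraph{Optimality.}
Counting parameters gives matching lower bounds.

\begin{thm}\label{thm:lower}
Let $\F$ be infinite.
\begin{enumerate}
\item[(a)] For all $L,R$ and $r$, some $A$ of displacement rank at most $r$ has $\sigma(A)=\Omega(rN+k)$.
\item[(b)] There are $t$-quasiseparable $L,R$ with $k=0$ and an $A$ of displacement rank $1$ with $\sigma(A)=\Omega(tN)$.
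\end{enumerate}
Over a finite field the same bounds hold after division by $\log N$.
\end{thm}

In particular, in characteristic zero and for $t+r\ge\cM(N)/N$, the bound~\eqref{eq:cost2} is optimal up to the single factor $\log(2N/m)$. We do not know whether that factor is needed. We have not optimized the logarithmic factors in the pre-processing. Theorems~\ref{thm:singular} and~\ref{thm:canon} bound circuit size only, and we make no claim about the time needed to find those circuits. Proposition~\ref{prop:uniform} gives a fast algorithm for shared eigenvalues when a few products with $A$ are part of the input.

\paragraph{Paper organization.}
Section~\ref{sec:overview} explains the ideas and Section~\ref{sec:prelim} sets up the tools. Section~\ref{sec:core} contains the core algorithm. Sections~\ref{sec:disp} and~\ref{sec:inv} prove Theorem~\ref{thm:main}. Section~\ref{sec:shared} proves Theorems~\ref{thm:singular} and~\ref{thm:canon}. Section~\ref{sec:other} proves the lower bounds and treats other displacement operators. Appendix~\ref{sec:related} discusses related work and states the known results (K1)--(K6) that we use.

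\section{Technical Overview}\label{sec:overview}

\paragraph{Krylov bases.}
The algorithm of~\cite{DGPRR} treats the $r$ columns of $G$ one at a time and works with $t\times t$ matrices of polynomials of degree up to $N$. We instead run $O(t+r)$ Krylov sequences together, and stop each when it becomes dependent. Their total length is then at most $N$. In the resulting basis, $L$ is a shift matrix plus a matrix of rank $O(t+r)$.

We build this basis for the two diagonal blocks of $L$ and then merge. The merging map intertwines two low-rank perturbations of the shift, so it is Toeplitz-like. This expresses $A$ through $O(\log N)$ layers of Toeplitz-like matrices of displacement rank $O(t+r)$, and each layer can be applied or inverted quickly. The scheme is an exact analogue of divide-and-conquer eigensolvers~\cite{Cuppen,GE,VXCB}, with Krylov bases in place of eigenvectors.

\paragraph{Shared eigenvalues.}
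The same argument is fast for any matrix of low displacement rank whose image lies in an invariant subspace with few generators. We call the number of generators the \emph{Krylov rank}. We then show that the canonical basis of a primary matrix can be updated, after a low-rank perturbation, by a matrix whose off-diagonal blocks have small Krylov rank. The reason is that the perturbed module is presented by a bordered diagonal matrix. Gaussian elimination on such a matrix has a quasiseparable triangular factor, whatever the order of the pivots.

\section{Problem Definition}\label{sec:prelim}

\subsection{Notation}

A gate of a linear circuit computes $au+bv$ from earlier values $u,v$ and constants $a,b\in\F$. Every output is a separate gate. We assume that $\cM$ is the cost of a bilinear algorithm, that $\cM(n)/n$ is nondecreasing, and that $\cM(2n)=O(\cM(n))$ and $\cM(n)=\tO(n)$.

A square matrix $L$ makes $\F^n$ into an $\F[x]$-module $M_L$. We write $\gen{B}_L$ for the submodule generated by the columns of $B$. A module is \emph{$s$-generated} if $s$ elements generate it. Since $\F[x]$ is a principal ideal domain, this property passes to submodules as well as quotients.

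Indices of vectors start at $0$. We write $Z$ for the down-shift matrix, $\Zc$ for the cyclic down-shift and $J$ for the reversal matrix, with sizes given by context.

Split the indices into $m$ consecutive intervals, possibly empty, called \emph{chains}. The corresponding \emph{broken shift} is the direct sum of the shifts on the chains. An \emph{$m$-chain matrix} is a block lower triangular matrix, with the chains as blocks, that agrees with the broken shift outside the last column of each chain. Its diagonal blocks are companion matrices. It differs from $Z$, and from $\Zc$, in at most $m$ columns.

\subsection{Our Problem}

The \emph{bisection tree} has root $\{0,\dots,N-1\}$, and each interval with more than one element is split into two halves. A quasiseparable matrix $L$ is given by its diagonal and, for all siblings $I_1,I_2$, factorizations of $L[I_1,I_2]$ and $L[I_2,I_1]$ of inner dimension at most $t$. This is the access used in~\cite[Section~6.1]{DGPRR}. The input of Theorem~\ref{thm:main} consists of $L$ and $R$ in this form, together with $G$ and $H$.

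\subsection{Toeplitz-like Matrices}\label{sec:toep}

Fix $m\le n$ and consider matrices of dimensions $O(n)$. We call a matrix \emph{thin} if its rank is $O(m)$, and we store it as a product $UV^T$. After each operation we reduce such a product to minimal inner dimension by (K4), so constants do not accumulate.

A square matrix $F$ is a \emph{near-shift} if $F-Z$ is thin. A possibly rectangular matrix $T$ is \emph{Toeplitz-like} if
\[
\nabla T=\Zc T-TZ
\]
is thin. The operator $\nabla$ is invertible because $\Zc$ and $Z$ share no eigenvalue. To compute $T$ means to compute a factorization of $\nabla T$. The next lemma is standard~\cite{Pan}.

\begin{lmm}\label{lmm:closure}
\begin{enumerate}
\item[(a)] Let $F,F'$ be near-shifts. If one of $\nabla T$, $FT-TF'$ and $T-FTF'^T$ is thin, then all are. A factorization of one gives factorizations of the others after multiplying $T$ and $T^T$ by $O(m)$ vectors.
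\item[(b)] Sums, products, transposes and $2\times2$ block matrices of Toeplitz-like matrices are Toeplitz-like. They can be computed in $\tO(m^{\omega-1}n)$ operations. So can the product of a Toeplitz-like matrix with $O(m)$ vectors, on either side.
\end{enumerate}
\end{lmm}
\begin{proof}
(a) Replacing $F$, $F'$ and $Z$ by $\Zc$ changes each expression by thin terms that involve $T$ only through products $TU$ or $V^TT$ with $O(m)$ vectors. The first two expressions become $\Zc T-T\Zc$. The third becomes $-(\Zc T-T\Zc)\Zc^T$.

(b) The last claim is (K1), and sums are clear. For products use
\[
\nabla(T_1T_2)=(\nabla T_1)T_2+T_1\nabla T_2-T_1(\Zc-Z)T_2.
\]
For transposes use (a) and the expression $T-ZTZ^T$. A block matrix is a sum of products of its blocks with coordinate inclusions and projections, whose displacements have $O(1)$ nonzero entries.
\end{proof}

\begin{lmm}\label{lmm:doubling}
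Let $F$ be a near-shift, $Y$ a broken shift with $O(m)$ chains, and $E$ thin. The unique solution of $T-FTY^T=E$ is Toeplitz-like and can be computed in $\tO(m^{\omega-1}n)$ operations.
\end{lmm}
\begin{proof}
Put $T_a=\sum_{i<a}F^iE(Y^T)^i$. Since $Y$ is nilpotent, $T=T_a$ once $a$ is at least the size of $Y$. The powers of $F$ and $Y$ commute with a near-shift, and $T_a-FT_aY^T=E-F^aE(Y^T)^a$ is thin. By Lemma~\ref{lmm:closure}(a), the matrices $F^a$, $Y^a$ and $T_a$ are Toeplitz-like, with a constant that does not depend on $a$. Now use repeated squaring and $T_{2a}=T_a+F^aT_a(Y^T)^a$.
\end{proof}

We will often cut vectors into $m$ pieces of equal length. Let $d=\lceil n/m\rceil$, and let $S$ be the broken shift with $m$ chains of length $d$. For a matrix $U$ with $md$ rows, let $U(x)$ be the polynomial matrix with $m$ rows whose $i$th row is $\sum_{j<d}U[id+j,:]x^j$. Put $U^*(x)=x^{d-1}U(1/x)^T$. Comparing coefficients shows that $(SU)(x)=xU(x)\bmod x^d$ and
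\begin{equation}\label{eq:corr}
V^*(x)U(x)=\sum_{a=0}^{d-1}x^{d-1-a}\,V^TS^aU+\sum_{a=1}^{d-1}x^{d-1+a}\,V^T(S^T)^aU.
\end{equation}

\begin{lmm}\label{lmm:apply}
Let $T$ be Toeplitz-like with dimensions at most $n$. In $\tO(m^{\omega-1}n)$ operations one can build a circuit for $T$ of size $O(m^2\cM(d))$. Given an element of order at least $2d$, the size is $O(mn+m\cM(d))$.
\end{lmm}
\begin{proof}
Pad $T$ with zeros to size $md\times md$, and factor $T-STS^T=UV^T$ by Lemma~\ref{lmm:closure}. Then $T=\sum_{a<d}S^aUV^T(S^T)^a$. By~\eqref{eq:corr}, the product $Tv$ is given by
\begin{equation}\label{eq:twostep}
V^*(x)v(x)=u(x)+x^{d-1}c(x)\ \text{ with }\deg u<d-1,\qquad (Tv)(x)=U(x)c(x)\bmod x^d.
\end{equation}
These are two products of a fixed $O(m)\times O(m)$ polynomial matrix of degree less than $d$ with a vector, which proves the first bound. For the second, evaluate the two matrices in advance at $2d$ points in geometric progression. By (K5), each product then costs $O(m\cM(d))$ for evaluation and interpolation, and $O(m^2d)$ for the pointwise products.
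\end{proof}

\section{Core Algorithm: Krylov Bases}\label{sec:core}

\begin{defn}
Let $B$ have columns $b_1,\dots,b_m$. A \emph{Krylov basis} for $(L,B)$ is a triple $(P,F,\hat B)$ such that the columns of
\[
P=[\,b_1,Lb_1,\dots,L^{d_1-1}b_1,\ \dots,\ b_m,Lb_m,\dots,L^{d_m-1}b_m\,]
\]
are a basis of $\gen B_L$, the matrix $F$ is an $m$-chain matrix with chain lengths $d_i\ge0$, and $LP=PF$ and $B=P\hat B$.
\end{defn}

If $B$ has fewer than $m$ columns, we pad it with zero columns.

\subsection{The Merging Step}

\begin{lmm}\label{lmm:merge}
Let $L$ be a near-shift of size at most $n$, and let $B$ have $m\le n$ columns. A Krylov basis $(P,F,\hat B)$ for $(L,B)$ with $P$ Toeplitz-like can be computed in $\tO(m^{\omega-1}n)$ operations.
\end{lmm}
\begin{proof}
We first compute the relation module $\cR=\{p\in\F[x]^m:\sum_ip_i(L)b_i=0\}$. It does not change if we pad $L$ with a shift block and $B$ with zero rows. For this computation we may therefore assume that $L$ has size $md$, and write $L=S+UV^T$ with $O(m)$ columns in $U$ and $V$.

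We have $p\in\cR$ if and only if $Bp=(xI-L)q$ for a polynomial vector $q$. Equivalently, there are polynomial vectors $q,y$ with
\[
(xI-S)q=Bp+Uy,\qquad y=V^Tq.
\]
The first equation has a polynomial solution $q$ if and only if $B(x)p+U(x)y\equiv0\pmod{x^d}$. In that case $x^dq=\sum_{a<d}x^{d-1-a}S^a(Bp+Uy)$. By~\eqref{eq:corr}, the second equation then reads $x^dy=K_Bp+K_Uy$, where
\[
K_B=V^*(x)B(x)\bmod x^d,\qquad K_U=V^*(x)U(x)\bmod x^d.
\]
Hence $p\in\cR$ if and only if the column vector $(0,0,p)$ lies in the column module of
\[
\begin{pmatrix}x^dI&U(x)&B(x)\\0&K_U-x^dI&K_B\\0&0&I_m\end{pmatrix}.
\]
This matrix is nonsingular, and has dimension $O(m)$ and degree $d$. By (K4) and (K2), we can form it and compute its lower triangular Hermite form in $\tO(m^\omega d)=\tO(m^{\omega-1}n)$ operations. The trailing $m\times m$ block $D$ of that form is a basis of $\cR$.

Let $d_i=\deg D_{ii}$. The diagonal of $D$ is monic, and the other entries of row $i$ have degree less than $d_i$. So the vectors $L^ab_i$ with $a<d_i$ are a basis of $\gen B_L\cong\F[x]^m/\cR$. Column $j$ of $D$ expresses $L^{d_j}b_j$ in this basis, using only chains $i\ge j$. If $d_j>0$, this gives the last column of chain $j$ in $F$, and column $j$ of $\hat B$ is a unit vector. If $d_j=0$, it gives column $j$ of $\hat B$.

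Finally, let $Y$ be the broken shift with chain lengths $d_i$. The matrix $P-LPY^T$ has $b_i$ in the first column of each nonempty chain $i$ and is zero elsewhere. So Lemma~\ref{lmm:doubling} computes $P$.
\end{proof}

\subsection{The Structure Theorem}

\begin{thm}\label{thm:krylov}
Let $L\in\F^{N\times N}$ be $t$-quasiseparable, let $B\in\F^{N\times s}$ with $s\le N$, and put $m=\min(2t+s,N)$ and $h=\lfloor\log_2(N/m)\rfloor$. In $\tO(m^{\omega-1}N)$ operations one can compute a Krylov basis $(P,F,\hat B)$ for $(L,B)$, with $P$ in the form
\[
P=\Big(\bigoplus_{I\text{ at depth }h}T_I\Big)\cdots\Big(\bigoplus_{I\text{ at depth }1}T_I\Big)\,T_{\mathrm{root}}.
\]
Here $I$ ranges over nodes of the bisection tree, and $T_I$ is an injective Toeplitz-like matrix of dimensions at most $|I|$. In the same time one obtains a circuit for $P$ of size~\eqref{eq:cost}, or of size~\eqref{eq:cost2} if the required element is given.
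\end{thm}
\begin{proof}
Cut the tree at depth $h$, so that its leaves have between $m$ and $2m$ elements. Write $L_I=L[I,I]$.

\emph{Top-down pass.} Put $B_{\mathrm{root}}=B$. Let $I$ have children $I_1,I_2$. Reduce the given factorizations to $L[I_1,I_2]=U_1V_1^T$ and $L[I_2,I_1]=U_2V_2^T$, where $U_1$ and $U_2$ are bases of the column spaces. Let $B_{I_j}$ be a basis of the column space of $[\,B_I[I_j,:]\ \ U_j\,]$, and record the coordinates of these columns in that basis.

By induction, the columns of $B_I$ lie in the span of those of $B[I,:]$ and $L[I,I^c]$. The matrix $L[I,I^c]$ consists of one block below the diagonal and one above it, so it has rank at most $2t$. Thus $B_I$ has at most $m$ columns.

\emph{Bottom-up pass.} We compute a Krylov basis $(P_I,F_I,\hat B_I)$ for every $(L_I,B_I)$. At a leaf we expand $L_I$ as a dense matrix. It is a near-shift because its size is at most $2m$. Lemma~\ref{lmm:merge} applies, and we put $T_I=P_I$.

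At an inner node put $P'=P_{I_1}\oplus P_{I_2}$. The recorded coordinates and the matrices $\hat B_{I_j}$ give $\hat U_j$ and $B'$ with $U_j=P_{I_j}\hat U_j$ and $B_I=P'B'$. Then $L_IP'=P'F'$, where
\[
F'=\begin{pmatrix}F_{I_1}&\hat U_1\,(V_1^TP_{I_2})\\ \hat U_2\,(V_2^TP_{I_1})&F_{I_2}\end{pmatrix}.
\]
This is a near-shift, since $F'-Z$ has rank at most $2m+2t+1$. Lemma~\ref{lmm:merge} gives a Krylov basis $(T_I,F_I,\hat B_I)$ for $(F',B')$. As $P'$ is injective, $(P'T_I,F_I,\hat B_I)$ is a Krylov basis for $(L_I,B_I)$. We keep $P_I=P'T_I$ in factored form.

\emph{Pre-processing time.} The products $V_1^TP_{I_2}$ and $V_2^TP_{I_1}$ are computed through the $O(\log N)$ known layers by Lemma~\ref{lmm:closure}. All other work at $I$ is dense linear algebra on matrices with $O(m)$ columns, and one call to Lemma~\ref{lmm:merge}. So node $I$ costs $\tO(m^{\omega-1}|I|)$, and the total is $\tO(m^{\omega-1}N)$.

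\emph{Runtime analysis.} By Lemma~\ref{lmm:apply}, the layer at depth $j$ has a circuit of size
\[
2^j\cdot O\big(m^2\cM(N/(2^jm))\big)=O\big(m^2\cM(N/m)\big).
\]
With the given element, the size is $O(mN+\cM(N))$. There are $h+1$ layers.
\end{proof}

\section{Displacement Rank}\label{sec:disp}

We first confine the image of $A$ to a Krylov space.

\begin{lmm}\label{lmm:hom}
If $LA-AR=GH^T$, then $A$ induces a module homomorphism $M_R\to M_L/\gen G_L$. If $L$ and $R$ share no eigenvalue, then $\im A\subseteq\gen G_L$ and $\im A^T\subseteq\gen H_{R^T}$.
\end{lmm}
\begin{proof}
The first claim says that $ARv\equiv LAv$ modulo $\gen G_L$ for all $v$, which is clear. A homomorphism between modules annihilated by coprime polynomials is zero. The claim about $A^T$ follows by transposing the equation.
\end{proof}

Now let $L$ and $R$ share no eigenvalue. Use Theorem~\ref{thm:krylov} to compute Krylov bases $(P,F,\hat G)$ for $(L,G)$ and $(Q,F_0,\hat H)$ for $(R^T,H)$. By Lemma~\ref{lmm:hom} there is a unique $T$ with
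\begin{equation}\label{eq:factor}
A=P\,T\,JQ^T.
\end{equation}
Put $F'=JF_0^TJ$, so that $JQ^TR=F'JQ^T$. We call $F'$ the \emph{reflection} of $F_0$. It is block lower triangular and differs from $Z$ in at most $m$ rows. Substitute~\eqref{eq:factor} into~\eqref{eq:main} and cancel $P$ and $JQ^T$. This gives
\begin{equation}\label{eq:small}
FT-TF'=\hat G(J\hat H)^T.
\end{equation}
So $T$ is Toeplitz-like. The characteristic polynomials of $F$ and $F'$ divide those of $L$ and $R$, so~\eqref{eq:small} determines $T$. It remains to compute it.

\begin{lmm}\label{lmm:sylv}
Let $F$ be an $m$-chain matrix and $F'$ the reflection of one. Suppose that they have size at most $n$, where $m\le n$, and share no eigenvalue. If $E$ has rank at most $m$, then the solution of $FT-TF'=E$ can be computed in $\tO(m^{\omega-1}n)$ operations.
\end{lmm}
\begin{proof}
Add empty chains so that $m$ is a power of two. We use a recursion in which a call has $\mu$ chains on each side and a right-hand side $E$ of rank at most $6\mu$. Its solution satisfies $\rank\nabla T\le8\mu$, so Lemma~\ref{lmm:closure} applies with $\mu$ in place of $m$.

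If $\mu=1$, then $F$ and $F_0$ are companion matrices and $F(TJ)-(TJ)F_0^T=EJ$. By (K1) we can multiply $T$ and $T^T$ by vectors in near-linear time. Lemma~\ref{lmm:closure}(a) then gives $\nabla T$.

Let $\mu>1$. We first lower the rank of the right-hand side. Let $T_0$ be the Toeplitz-like matrix with $\nabla T_0=E$, which needs no computation. Then $X=T-T_0$ satisfies
\[
FX-XF'=E',\qquad E'=T_0(F'-Z)-(F-\Zc)T_0,\qquad \rank E'\le2\mu.
\]
Split the chains on each side into two groups of $\mu/2$. Both $F$ and $F'$ are block lower triangular, and their blocks $F_{21}$ and $F'_{21}$ have rank at most $\mu/2$. We solve, in this order,
\begin{align*}
F_{11}X_{12}-X_{12}F'_{22}&=E'_{12},\\
F_{11}X_{11}-X_{11}F'_{11}&=E'_{11}+X_{12}F'_{21},\\
F_{22}X_{22}-X_{22}F'_{22}&=E'_{22}-F_{21}X_{12},\\
F_{22}X_{21}-X_{21}F'_{11}&=E'_{21}-F_{21}X_{11}+X_{22}F'_{21}.
\end{align*}
Each right-hand side has rank at most $3\mu=6(\mu/2)$, and is computed from earlier solutions by Lemma~\ref{lmm:closure}. So these are four calls with parameter $\mu/2$. We then assemble $T=T_0+X$.

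A call on a $p\times q$ block costs $\tO(\mu^{\omega-1}(p+q+\mu))$ outside the recursion. At depth $j$ there are at most $4^j$ calls, with $\mu=m/2^j$, and their values of $p+q$ sum to at most $2^{j+1}n$. Since $\omega\ge2$, depth $j$ costs
\[
\tO\big((m/2^j)^{\omega-1}\,2^j(n+m)\big)\subseteq\tO(m^{\omega-1}n).\qedhere
\]
\end{proof}

Apply Theorem~\ref{thm:krylov} to $P$ and $Q$, Lemmas~\ref{lmm:sylv} and~\ref{lmm:apply} to $T$, and the transposition principle (K6). By~\eqref{eq:factor}, this proves the part of Theorem~\ref{thm:main} about $A$ and $A^T$. The parameter $m$ of Theorem~\ref{thm:krylov} is within a factor two of the one in Theorem~\ref{thm:main}, which does not affect the bounds.

\begin{cor}\label{cor:groups}
Under the hypotheses of Theorem~\ref{thm:main}, circuits of size $O((t+r)\cM(N)\log N)$ for $A$ and $A^T$ can be built in $\tO(t^{\omega-2}(t+r)N)$ operations.
\end{cor}
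\begin{proof}
Write $GH^T$ as a sum of $\lceil r/t\rceil$ matrices of rank at most $t$. Solve each equation separately and add the solutions.
\end{proof}

\section{Inverses and Solvers}\label{sec:inv}

We invert~\eqref{eq:factor} factor by factor. A deterministic inversion of Toeplitz-like matrices at the following cost is due to Jeannerod, as reported in~\cite[Section~1]{KN}. We include a short proof.

\begin{lmm}\label{lmm:inv}
Let $T$ be a square Toeplitz-like matrix of size at most $n$. In $\tO(m^{\omega-1}n)$ operations one can decide whether $T$ is invertible and, if so, compute the Toeplitz-like matrix $T^{-1}$.
\end{lmm}
\begin{proof}
Pad $T$ with an identity block to size $md$, and let $W$ have $O(m)$ columns. By~\eqref{eq:twostep}, the pairs $(v,\lambda)$ with $Tv=W\lambda$ correspond bijectively to the polynomial solutions of
\[
V^*(x)v(x)-u(x)-x^{d-1}c(x)=0,\qquad U(x)c(x)-x^dz(x)-W(x)\lambda=0
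\]
in which $v,c,z$ have degree less than $d$, $u$ has degree less than $d-1$, and $\lambda$ is constant. Give $v,u,c,z,\lambda$ the shifts $d,d+1,d,d,2d-1$. The degree conditions then say that the shifted degree is less than $2d$.

The system has $\Theta(m)$ rows and columns and degree at most $d$. By (K3), in $\tO(m^\omega d)$ operations we obtain a kernel basis $p_1,p_2,\dots$ such that the admissible multiples $x^jp_i$ are an $\F$-basis of the solutions.

With $W$ empty, this decides whether $T$ is invertible. If it is, the solution space has one dimension for each column of $W$. Writing out its basis gives $TX=W\Lambda$ with $\Lambda$ square and invertible, so $T^{-1}W=X\Lambda^{-1}$. The same method applies to $T^T$. Finally, $\nabla(T^{-1})=T^{-1}(T\Zc-ZT)T^{-1}$, and the middle factor is thin. So these two computations give $\nabla(T^{-1})$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
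If $P$ or $Q$ has fewer than $N$ columns, then $A$ is singular by~\eqref{eq:factor}. Otherwise all their blocks $T_I$ are square and invertible, because each is injective. In that case $A$ is invertible exactly when $T$ is.

Invert $T$ and all the $T_I$ by Lemma~\ref{lmm:inv}, in $\tO(m^{\omega-1}N)$ operations in total. Then $A^{-1}=Q^{-T}JT^{-1}P^{-1}$ consists of layers of the same sizes as those of $A$, so the same circuit bounds hold. The generators in
\[
RA^{-1}-A^{-1}L=-(A^{-1}G)(A^{-T}H)^T
\]
are obtained by passing $G$ and $H$ through the layers with Lemma~\ref{lmm:closure}.
\end{proof}

\section{Shared Eigenvalues}\label{sec:shared}

In this section all dimensions are $O(N)$, and $\ell=\cM(N)\log(2N)/N$. Primary matrices are $1$-quasiseparable.

\subsection{Krylov Rank}

\begin{defn}
The \emph{Krylov rank} of $A$ with respect to $L$ is the least $s$ such that $\im A$ lies in an $s$-generated submodule of $M_L$.
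\end{defn}

\begin{lmm}\label{lmm:krank}
Let $L$ and $R$ be $t$-quasiseparable of sizes $n$ and $n'$. If $A\in\F^{n\times n'}$ has displacement rank at most $r$ and Krylov rank at most $s$, then $\sigma(A)=O(\ell(t+r+s)(n+n'))$.
\end{lmm}
\begin{proof}
Write $LA-AR=GH^T$, and let $\im A\subseteq V$ with $V$ an $s$-generated submodule. By Lemma~\ref{lmm:hom}, $A^T$ induces a homomorphism $M_{L^T}\to M_{R^T}/\gen H_{R^T}$. It vanishes on the submodule $V^\perp$. The quotient $M_{L^T}/V^\perp$ is the dual of $V$, and is isomorphic to $V$ because a matrix is similar to its transpose. So the homomorphism has an $s$-generated image. Hence $\im A^T$ lies in an $(s+r)$-generated submodule $V'$ of $M_{R^T}$.

Take Krylov bases of $V$ and $V'$ from Theorem~\ref{thm:krylov}. As in~\eqref{eq:factor} we have $A=PTJQ^T$, and $FT-TF'$ has rank at most $r$. So $T$ is Toeplitz-like with parameter $O(t+r+s)$. Theorem~\ref{thm:krylov}, Lemma~\ref{lmm:apply} and (K6) give the bound.
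\end{proof}

\begin{lmm}\label{lmm:cuts}
Let $\Phi=\bigoplus_i\Phi_i$ and $\Psi=\bigoplus_i\Psi_i$ be primary of size $n$, indexed by the same ordered set. Some summands may be empty. Let $\rank(\Phi X-X\Psi)\le r$, and partition $X$ into blocks accordingly. Suppose that, for every cut of the index set into an initial and a final segment, both off-diagonal parts of $X$ have Krylov rank at most $s$. Then $X$ with its diagonal blocks set to zero has a circuit of size $O(\ell(1+r+s)n\log N)$.
\end{lmm}
\begin{proof}
Discard the indices at which both summands are empty, so that at most $2n$ remain. Bisect the index set recursively. The off-diagonal part of $X$ is the sum of the blocks $X_{IJ}$ over ordered pairs of siblings $I,J$. Each such block has displacement rank at most $r$. It has Krylov rank at most $s$, because coordinate projections are homomorphisms. At each of the $O(\log N)$ depths the dimensions of these blocks sum to at most $2n$. Apply Lemma~\ref{lmm:krank}.
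\end{proof}

\subsection{Updating a Canonical Basis}

\begin{lmm}\label{lmm:pivot}
Let $\cO$ be a discrete valuation ring. Let $W\in\cO^{(g+t)\times(g+2t)}$ have full row rank, and suppose that its leading $g\times g$ block is diagonal. After permuting the rows, the column module of $W$ equals $\Gamma D\,\cO^{g+t}$, where $D$ is diagonal and $\Gamma$ is unit lower triangular over $\cO$. Both $\Gamma$ and $\Gamma^{-1}$ are $4t$-quasiseparable over the field of fractions.
\end{lmm}
\begin{proof}
Run Gaussian elimination, always pivoting on an entry of least valuation. After permuting rows and columns, this gives $W=\Gamma D\Delta$ with $\Gamma$ unit lower triangular and $\Delta$ unit upper trapezoidal, both over $\cO$. Since $\Delta$ is surjective, the column module is as claimed.

Let $\mathcal I$ and $\mathcal J$ be the first $h$ pivot rows and pivot columns, in their original labels. Partition $\Gamma$ after $h$ rows and columns. Then $W[\mathcal I,\mathcal J]$ is nonsingular, and $\Gamma_{21}$ is $W[\mathcal I^c,\mathcal J]$ times a nonsingular matrix.

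Call a column $j\in\mathcal J$ \emph{unmatched} if it is one of the first $g$ columns and $j\notin\mathcal I$. Within the rows $\mathcal I$, the unmatched columns are linearly independent and are supported on the $t$ border rows. So there are at most $t$ of them. Every nonzero entry of $W[\mathcal I^c,\mathcal J]$ lies in an unmatched column, in one of the $2t$ border columns, or in one of the $t$ border rows. Hence $\rank\Gamma_{21}\le4t$. The corresponding block of $\Gamma^{-1}$ is $-\Gamma_{22}^{-1}\Gamma_{21}\Gamma_{11}^{-1}$, which has the same rank.
\end{proof}

\begin{lmm}\label{lmm:update}
Let $F$ be primary of size $n$, and let $F'=F+UV^T$ with $U,V\in\F^{n\times t}$. There is an invertible $P$ such that $\Phi=P^{-1}F'P$ is primary and $\sigma(P),\sigma(P^{-1})=O(\ell tn\log N)$.
\end{lmm}
\begin{proof}
The space $\F^n$ carries two module structures, $M=M_F$ and $M'=M_{F'}$. The subspace $K=\gen U_F$ equals $\gen U_{F'}$, and it is $t$-generated in both structures. The two quotients by $K$ are the same module $\bar M$.

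\emph{A basis for one prime.} Fix an irreducible $p$ that divides the characteristic polynomial of $F$ or of $F'$. Let $\cO$ be the localization of $\F[x]$ at $p$. The $p$-primary components $M_p$ and $M'_p$ are $\cO$-modules. Both map onto $\bar M_p$, with $t$-generated kernels $K\cap M_p$ and $K\cap M'_p$.

Let $b_1,\dots,b_g$ generate the given cyclic summands of $M_p$, with orders $p^{e_1},\dots,p^{e_g}$. Choose $a_i\in M'_p$ with $a_i\equiv b_i\pmod K$. Let $a_{g+1},\dots,a_{g+t}$ generate $K\cap M'_p$, and put $b_{g+1}=\dots=b_{g+t}=0$. Then the $a_i$ generate $M'_p$, and $a_i\equiv b_i\pmod K$ for all $i\le g+t$.

Let $\cR\subseteq\cO^{g+t}$ be the module of relations among the $a_i$. Its projection to the first $g$ coordinates is $\{f:\sum_{i\le g}f_ib_i\in K\cap M_p\}$. This is generated by the columns of $\diag(p^{e_i})$ and $t$ further vectors. The kernel of the projection lies in $\cO^t$, so it is $t$-generated. Thus $\cR$ is the column module of a $(g+t)\times(g+2t)$ matrix with leading block $\diag(p^{e_i})$. This matrix has full row rank because $M'_p$ is torsion.

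Apply Lemma~\ref{lmm:pivot}, and renumber the $a_i$ and $b_i$ in the new row order. We obtain
\[
M'_p=\bigoplus_j\gen{c_j}_{F'},\qquad c_j=\sum_i\Gamma_{ij}a_i,\qquad a_i=\sum_j(\Gamma^{-1})_{ji}c_j,
\]
where $\cO$ acts through $F'$. Some $c_j$ may be zero.

\emph{The change of basis.} List the indices of all primes, one prime after another. Index $i$ now carries a summand $\gen{b_i}_F$ of $M$ and a summand $\gen{c_i}_{F'}$ of $M'$. Reordering the summands of $F$ in this way is only a permutation. Let the columns of $P$ be the bases $c_j,F'c_j,F'^2c_j,\dots$ of the summands of $M'$. Then $\Phi$ is primary, and the matrices
\[
FP-P\Phi=-UV^TP,\qquad \Phi P^{-1}-P^{-1}F=P^{-1}UV^T
\]
have rank at most $t$.

\emph{Krylov ranks.} Let $I$ and $J$ be the two sides of a cut, in either order. Let $\pi_I$ be the projection of $M$ onto the summands in $I$. The image of $P_{IJ}$ is $\pi_I\gen{c_j:j\in J}_{F'}$.

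Define $\tilde c_j=\sum_i\Gamma_{ij}b_i\in M_p$, where $p$ is the prime of $j$ and $\cO$ now acts through $F$. The two actions agree on $\bar M_p$, so $\tilde c_j\equiv c_j\pmod K$. Therefore
\[
\im P_{IJ}\subseteq\gen{\pi_I\tilde c_j:j\in J}_F+\pi_IK.
\]
For $j\in J$, the vector $\pi_I\tilde c_j$ vanishes unless the cut passes through the indices of the prime of $j$. For that one prime, these vectors generate a quotient of the column module of an off-diagonal block of $\Gamma$. That column module is free over $\cO$ of rank at most $4t$. On a $p$-primary module, generators over $\cO$ are also generators over $\F[x]$. So $P_{IJ}$ has Krylov rank at most $5t$.

For $P^{-1}$ we use $\gen{b_j:j\in J}_F\subseteq\gen{a_j:j\in J}_{F'}+K$ and project onto the summands of $M'$ in $I$. The same argument, with $\Gamma^{-1}$ in place of $\Gamma$, gives Krylov rank at most $5t$.

Lemma~\ref{lmm:cuts} now handles the off-diagonal parts of $P$ and $P^{-1}$. Each diagonal block maps into a cyclic module, so it has Krylov rank at most $1$ and Lemma~\ref{lmm:krank} applies.
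\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canon}]
A $1\times1$ matrix is primary. For larger sizes, recursively bring the two diagonal blocks of $L$ to primary form by $P_1$ and $P_2$. Then $(P_1\oplus P_2)^{-1}L(P_1\oplus P_2)$ is a primary matrix plus a matrix of rank at most $2t$. Lemma~\ref{lmm:update} gives a further change of basis $P'$, and we put $P=(P_1\oplus P_2)P'$. Each of the $O(\log N)$ depths costs $O(\ell tN\log N)$, for $P$ and for $P^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:singular}}

By Theorem~\ref{thm:canon} it suffices to treat a matrix $X$ with $\rank(\Phi X-X\Psi)\le r$, where $\Phi$ and $\Psi$ are primary and similar to $L$ and $R$. For each prime $p$, let $p^{e_i}$ and $p^{e'_j}$ be the elementary divisors of $\Phi$ and $\Psi$ at $p$. Counting homomorphisms between cyclic modules gives
\begin{equation}\label{eq:k}
k=\sum_p\deg p\sum_{i,j}\min(e_i,e'_j).
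\end{equation}

\paragraph{Different primes.}
Group the summands by prime. Across any cut between primes, the two characteristic polynomials are coprime. By Lemma~\ref{lmm:hom}, the off-diagonal parts have Krylov rank at most $r$. By Lemma~\ref{lmm:cuts}, all blocks that join different primes together cost $O(\ell rN\log N)$.

\paragraph{The same prime.}
Fix $p$ and put $\delta=\deg p$. Divide the summands on each side into classes, one for each power of two $u$, according to whether the exponent lies in $(u/2,u]$. Consider one pair of classes, and again write $\Phi,\Psi,X$ for the corresponding blocks. Let the target class have $g$ summands, parameter $u$ and dimension $n$. Let the source class have $g'$ summands, parameter $u'$ and dimension $n'$. Let $\kappa$ be the contribution of this pair to~\eqref{eq:k}. We claim that
\begin{equation}\label{eq:pair}
\sigma(X)=O\big(\ell(r(n+n')+\kappa)\big).
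\end{equation}
By transposing, and using (K6) on the transposed companion matrices, we may assume that $u\le u'$. Then
\[
gu\delta\le2n,\qquad g'u\delta\le2n',\qquad gg'u\delta\le2\kappa.
\]
Write $\Phi X-X\Psi=GH^T$ with $r$ columns in $G$. In the source summand $\F[x]/(p^{e'_j})$, put $v_j=\min(u,e'_j)$. Divide the input as $f=f_0+p^{v_j}f_1$ with $\deg f_0<v_j\delta$. These divisions cost $O(\ell n')$ in total. They write the output as $X_0f_0+X_1f_1$, where $f_0$ and $f_1$ now collect all the summands.

The map $X_1$ is the restriction of $X$ to the submodule $p^uM_\Psi\cong\bigoplus_j\F[x]/(p^{e'_j-v_j})$. So it has displacement rank at most $r$ with respect to primary matrices. By Lemma~\ref{lmm:hom}, $X$ induces a homomorphism into $M_\Phi/\gen G_\Phi$, and this module is annihilated by $p^u$. Hence $\im X_1\subseteq\gen G_\Phi$. Lemma~\ref{lmm:krank} gives $\sigma(X_1)=O(\ell r(n+n'))$.

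For $X_0$, split the source summands into $\lceil g'/g\rceil$ groups of at most $g$. Consider a group of $\gamma$ summands, and let the companion matrix of $p^{v_j}$ act on the component $f_0$ of summand $j$. This action agrees with that of $\Psi$ except on the top monomial. So the block of $X_0$ for this group has displacement rank at most $r+\gamma$. Its image lies in the submodule generated by $G$ and the images of the $\gamma$ cyclic generators, so its Krylov rank is also at most $r+\gamma$. Both its dimensions are at most $gu\delta$. Summing Lemma~\ref{lmm:krank} over the groups gives
\[
\sigma(X_0)=O\Big(\ell\,gu\delta\big(r(g'/g+1)+g'\big)\Big)=O\big(\ell(r(n+n')+\kappa)\big).
\]
This proves~\eqref{eq:pair}.

\paragraph{Total cost.}
Each class occurs in $O(\log N)$ pairs, and the values $\kappa$ sum to $k$. Including the two changes of basis, we obtain
\[
\sigma(A)=O\big(\ell\,(tN\log^2N+rN\log N+k)\big).
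\]
If $A$ is invertible, then $RA^{-1}-A^{-1}L$ has rank at most $r$. Formula~\eqref{eq:k} is symmetric in $L$ and $R$, so the same bound holds for $A^{-1}$. Transposes follow from (K6). \qed

\subsection{An Algorithmic Version}

One concrete way to specify $A$ is to give its values on a set of generators of $M_R$. For example, one column of $A$ is enough when $R$ is tridiagonal with nonzero subdiagonal.

\begin{prop}\label{prop:uniform}
Let $A$ satisfy~\eqref{eq:main}, with no condition on eigenvalues. Suppose that we are also given $B\in\F^{N\times g}$ with $g\le N$ and $\gen B_R=\F^N$, and the product $AB$. Then the conclusions of Theorem~\ref{thm:main} hold with $t+r+g$ in place of $t+r$.
\end{prop}
\begin{proof}
By Lemma~\ref{lmm:hom}, $\im A$ lies in the submodule of $M_L$ generated by $G$ and $AB$. Compute a Krylov basis of this submodule, with $LP=PF$, $G=P\hat G$ and $AB=P\hat W$. Compute also a Krylov basis for $(R,B)$, with $RQ=QF'$ and $Q$ square. Then $AQ=PT$ for a unique $T$, and $FT-TF'=\hat GH^TQ$.

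Let $Y$ be the broken shift with the chains of $F'$. Then $\Pi=I-F'Y^T$ is the projection onto the first positions of the chains, and
\[
T-FTY^T=T\Pi-\hat GH^TQY^T.
\]
The nonzero columns of $T\Pi$ are columns of $\hat W$. So the right-hand side is known and thin, and Lemma~\ref{lmm:doubling} computes $T$. Now treat $A=PTQ^{-1}$ as in Section~\ref{sec:inv}.
\end{proof}

\section{Lower Bounds and Other Operators}\label{sec:other}

\subsection{Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider a family of matrices indexed by $\F^D$, in which the $D$ parameters are polynomial functions of the entries. Suppose that every member has a circuit with $s$ gates. There are finitely many wirings, and each has $2s$ constants. So $\F^D$ is covered by finitely many polynomial images of $\F^{2s}$.

If $2s<D$, each image lies in a hypersurface, and finitely many hypersurfaces cannot cover $\F^D$ when $\F$ is infinite. So $s\ge D/2$. If $|\F|=q$, we may assume $N\le s\le N^2$. There are then at most $(2qN^2)^{3s}$ circuits, so $s=\Omega(D/\log N)$.

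(a) The kernel of the displacement operator is such a family, with $D=k$. The matrices supported on the first $\lfloor r/2\rfloor$ rows have displacement rank at most $r$, and form a family with $D=\lfloor r/2\rfloor N$. For $r=1$ use $\sigma(A)\ge N$.

(b) Let $e_0$ be the first unit vector. Let $L$ have ones on its subdiagonal, last column $e_0$, free entries $L[i,j]$ for $0\le j-i<t$ and $j\le N-2$, and zeros elsewhere. Then $L$ is $t$-quasiseparable and $\det L=\pm1$. Take $R=Z$, so that $k=0$, and
\[
A=[\,e_0,\ Le_0,\ \dots,\ L^{N-1}e_0\,].
\]
Only the last column of $LA-AZ$ is nonzero. The matrix $A$ is unit upper triangular, and $L$ maps each of its first $N-1$ columns to the next one. So the $D=\Omega(tN)$ free entries of $L$ are polynomials in the entries of $A$.
\end{proof}

\subsection{Other Displacement Operators}

Theorem~\ref{thm:singular} extends to two-term operators. These include the Stein operator $A\mapsto A-LAR$.

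\begin{cor}
Let $L_1,L_2,R_1,R_2$ be $t$-quasiseparable, and suppose that $\det(L_1-xL_2)$ and $\det(R_2-xR_1)$ are nonzero polynomials. Let $k$ be the dimension of the kernel of $X\mapsto L_1XR_1-L_2XR_2$. If $L_1AR_1-L_2AR_2$ has rank at most $r$, then $\sigma(A)=\tO((t+r)N+k)$.
\end{cor}
\begin{proof}
We may assume $|\F|>2N$, since a circuit over an extension of degree $O(\log N)$ can be simulated over $\F$ with overhead $O(\log^2N)$. Choose $\lambda$ such that $L_0=L_1-\lambda L_2$ and $R_0=R_2-\lambda R_1$ are invertible. Then
\[
L_1AR_1-L_2AR_2=-L_0\big((L_0^{-1}L_2)A-A(R_1R_0^{-1})\big)R_0.
\]
The quasiseparable order is preserved by inversion and is subadditive under sums and products~\cite{EG}. So Theorem~\ref{thm:singular} applies with $3t$ in place of $t$.
\end{proof}

\appendix
\section{Related Work and Known Results}\label{sec:related}

The closest work is~\cite{DGPRR}, which already connects~\eqref{eq:main} to Krylov matrices and recurses on the diagonal blocks of the operators. Thomas et al.~\cite{TGDRR} later gave explicit algorithms for subdiagonal operators. For the Toeplitz-like, Vandermonde-like and Cauchy-like structures, Khichane and Neiger~\cite{KN} solve linear systems deterministically in $\tO(r^{\omega-1}N)$ operations. Our pre-processing for bounded $t$ matches that bound up to logarithmic factors.

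Divide-and-conquer eigensolvers write an eigenvector matrix as a product of layers with Cauchy-like blocks. They go back to Cuppen~\cite{Cuppen} and to Gu and Eisenstat~\cite{GE}, and Vogel et al.~\cite{VXCB} extended them to symmetric hierarchically semiseparable matrices. Those methods are numerical. The layered form of Theorems~\ref{thm:canon} and~\ref{thm:krylov} follows their pattern.

Several of our steps adapt standard techniques. Krylov bases and chain matrices are the controllability forms of linear systems theory~\cite{Kailath}. Their computation by doubling is due to Keller-Gehrig~\cite{KG}, and polynomial matrix algorithms are used for this purpose in~\cite{NPV}. The iteration in Lemma~\ref{lmm:doubling} is Smith's~\cite{Smith}. Cutting vectors into $m$ pieces is a form of partial linearization~\cite{GSSV}. The four equations in Lemma~\ref{lmm:sylv} are the recursive Bartels--Stewart scheme~\cite{BaSt,JK}, to which we add the rank reduction.

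\subsection{Known Results}

All of the following algorithms are deterministic and work over any field.
\begin{description}
\item[(K1)] Let $C$ and $C'$ be companion matrices or transposes of such, of size at most $n$ and with coprime characteristic polynomials. Given a factorization of $CT-TC'$ of inner dimension $O(m)$, where $m\le n$, one can multiply $T$ or $T^T$ by $O(m)$ vectors in $\tO(m^{\omega-1}n)$ operations~\cite[Theorem~1.1]{BJMS}.

\item[(K2)] The column module of a nonsingular $m\times m$ polynomial matrix of degree at most $d$, where $d\ge1$, has a unique lower triangular basis $D$ with monic diagonal and $\deg D_{ij}<\deg D_{ii}$ for $j<i$. This Hermite form can be computed in $\tO(m^\omega d)$ operations~\cite[Theorem~1.2]{LNZ}.

\item[(K3)] Consider a polynomial matrix with $\Theta(m)$ rows and columns, and no more rows than columns. Let $s_j=O(d)$ bound the degree of column $j$, and put $\deg_sp=\max_j(s_j+\deg p[j])$. An $s$-reduced basis $p_1,p_2,\dots$ of the right kernel can be computed in $\tO(m^\omega d)$ operations~\cite{ZLS}; see~\cite[Theorem~2.5]{LNZ}. By the predictable degree property~\cite{Kailath}, the kernel vectors with $\deg_sp<e$ have the $\F$-basis $\{x^jp_i:j+\deg_sp_i<e\}$.

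\item[(K4)] Two $m\times m$ polynomial matrices of degree at most $d$ can be multiplied in $\tO(m^\omega d)$ operations~\cite{CK}. For $n\times O(m)$ matrices with $m\le n$, column bases, coordinates in such bases and minimal factorizations of products $UV^T$ take $O(m^{\omega-1}n)$ operations~\cite{IMH}.

\item[(K5)] Evaluation and interpolation of a polynomial of degree less than $d$ at $d$ distinct points in geometric progression take $O(\cM(d))$ operations~\cite{BoSc}.

\item[(K6)] A circuit of size $s$ for a $p\times q$ matrix can be turned, in linear time, into a circuit of size $O(s+p+q)$ for its transpose~\cite{BCS}. A companion matrix $C$ of size $n$ satisfies $CH=HC^T$, where $H$ is the invertible triangular Hankel matrix of the coefficients of its characteristic polynomial. Both $H$ and $H^{-1}$ have circuits of size $O(\cM(n))$, as does division with remainder of a polynomial of degree $n$ by a fixed polynomial~\cite{Pan}.
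\end{description}

\end{document}
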